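\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\px}{\partial_x}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Short proofs for degenerate SPDE]{Short proofs of regularity and well-posedness for degenerate stochastic gradient flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

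\begin{abstract}
Gess and R\"ockner proved that gradient flows of linear growth functionals with Lipschitz noise have generalized strong solutions for all $L^2$ initial data, and that the one-dimensional mean curvature flow with normal noise is well posed as a stochastic variational inequality. We give simpler proofs of both theorems. The first follows from the Yosida approximation alone, by a one-step estimate for the Moreau envelope which replaces It\^o's formula for the energy. No estimate of higher derivatives is needed, and existence and regularity hold without restrictions on the dimension, convexity of the domain or radial symmetry. The second theorem is reduced to one limit and one comparison inequality.
\end{abstract}

\maketitle

\section{Introduction}

Quasilinear SPDE whose energy grows only linearly in the gradient lie outside the classical variational theory \cite{PR07}, because their energy space is not reflexive. The basic example is
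\begin{equation}\label{eq:intro1}
dX_t=\dv\phi(\nabla X_t)\,dt+B(X_t)\,dW_t,\qquad X_0=x_0,
\end{equation}
where $\phi=\nabla\psi$ for a convex function $\psi$ of linear growth. In one dimension, with $\phi=\arctan$, this is the mean curvature flow of a graph with vertical noise. If the noise acts in the normal direction instead, the equation becomes
\begin{equation}\label{eq:intro2}
dX_t=\px\arctan(\px X_t)\,dt+\alpha\sqrt{1+(\px X_t)^2}\circ d\beta_t .
\end{equation}

Es-Sarhir and von Renesse \cite{ESR12} solved these curvature flows for initial data in $H^1$; see \cite{GT14} for extensions. For data in $L^2$ they obtained \emph{limit solutions} by continuity, without an equation to characterize them. For the total variation flow with linear multiplicative noise, Barbu and R\"ockner \cite{BR13} found such a characterization in terms of stochastic variational inequalities (SVI). Gess and R\"ockner \cite{GR17} then proved that \eqref{eq:intro1} has a unique generalized strong solution, and \eqref{eq:intro2} a unique SVI solution, for every initial datum in $L^2$. The later SVI theory of \cite{GT16} rests, like \cite{GR17}, on several nested approximations. Other notions of solution for flows with normal noise are studied in \cite{DG20,DHR21}.

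In this note we prove the two theorems of \cite{GR17} more simply. For \eqref{eq:intro1}, the original proof adds viscosity, derives $H^2$ bounds from a Galerkin scheme and a resolvent inequality for convex domains, smooths the energy in order to apply It\^o's formula, and then removes these approximations in turn. The deterministic theory \cite{B73} needs none of this, since it works with the Moreau envelope $\vp_\la$ of the energy $\vp$. In the stochastic case that approach was set aside in \cite[Introduction]{G12}, because It\^o's formula calls for uniform bounds on $D^2\vp_\la$. Our main observation is that it suffices to bound the mean increase of $\vp_\la$ in one Euler step of the noise,
\begin{equation}\label{eq:key}
\E\vp_\la\big(u+B(u)W_h\big)\le\vp_\la(u)+Ch\big(1+\|u\|^2+\vp_\la(u)\big).
\end{equation}
Since $\vp_\la$ is an infimum, this bound is inherited from the energy itself: one applies the same Euler step to a competitor in the infimum. Convexity turns \eqref{eq:key} into an energy inequality, and the deterministic proof goes through.

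For \eqref{eq:intro2} we keep three ideas from \cite{GR17}: the viscous approximation, the cancellation in its energy balance, and the use of viscous solutions as test processes. The argument around them is shorter. The $H^2$ bound comes from the $L^2$ contraction between a solution and its translate, with no Galerkin scheme. The initial datum is smoothed at a rate tied to the viscosity, so that only one limit is taken. A single comparison inequality then gives convergence, uniqueness and contraction.

Several ingredients are classical. The Cauchy estimate for Yosida approximations and the time-weighted energy bound come from Brezis \cite{B73}; see \cite{BR97} for Yosida approximations of stochastic inclusions. The passage from $\vp$ to $\vp_\la$ in \eqref{eq:key} is a mean-square analogue of \cite[Th\'eor\`eme 4.4]{B73}, and is related to the use of inf-convolutions for viscosity solutions \cite{CIL92}. We also use Nirenberg's difference quotients and Minty's monotonicity argument. No result of \cite{GR17} enters the proofs. Statements from \cite{GR17} are quoted from its first arXiv version.

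\subsection{Notation and standard tools}

Fix $T>0$ and a probability space with a normal filtration $(\mcF_t)$. Initial data are $\mcF_0$-measurable, processes are progressively measurable, and Brownian motions are $(\mcF_t)$-Brownian motions. Let $H=L^2(\mcO)$, with norm $\|\cdot\|$ and inner product $(\cdot,\cdot)$, and let
\[
\HH_\tau:=L^2([\tau,T]\times\Omega;H),\qquad 0\le\tau<T .
\]
Hilbert--Schmidt norms are also written $\|\cdot\|$. Constants $C$ depend only on $T$, $\mcO$ and the coefficients.

In each section we have a Sobolev space $V\subset H$, a convex function $\psi\ge0$ with $\psi(0)=0$, and the energy
\[
\Psi(v):=\int_\mcO\psi(\nabla v)\,dx,\qquad v\in V .
\]
Let $\vp:H\to[0,\infty]$ be its lower semicontinuous hull, that is, the largest lower semicontinuous function with $\vp\le\Psi$ on $V$. Then $\vp$ is convex, $\vp(0)=0$, and
\begin{equation}\label{eq:hull}
F\in C(H),\quad F\le\Psi\text{ on }V\qquad\Longrightarrow\qquad F\le\vp\text{ on }H .
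\end{equation}
This is the functional of \cite{GR17}. Its explicit representation on $BV$ will not be needed.

We use the following facts from \cite[Chapitre II]{B73}. For $\la>0$ the resolvent $J_\la=(1+\la\partial\vp)^{-1}$ is a contraction of $H$ fixing $0$, and $J_\la u\to u$ as $\la\to0$. The Moreau envelope
\[
\vp_\la(u):=\inf_{v\in H}\Big\{\vp(v)+\frac{\|u-v\|^2}{2\la}\Big\}=\inf_{v\in V}\Big\{\Psi(v)+\frac{\|u-v\|^2}{2\la}\Big\}
\]
(the two infima agree by \eqref{eq:hull}) is convex with a Lipschitz gradient, and
\begin{equation}\label{eq:moreau}
\nabla\vp_\la(u)=\frac{u-J_\la u}{\la}\in\partial\vp(J_\la u),\qquad
\vp(J_\la u)\le\vp_\la(u)\le\min\Big\{\vp(u),\frac{\|u\|^2}{2\la}\Big\}.
\end{equation}

A \emph{variational solution} of $dX=A(X)\,dt+B(X)\,dW$ is a process in $L^2(\Omega;C([0,T];H))\cap L^2([0,T]\times\Omega;V)$ which satisfies the integrated equation in $V^*$. By \cite[Theorem 4.2.4]{PR07} there is exactly one for each $X_0\in L^2(\Omega;H)$ if $A$ and $B$ are Lipschitz from $V$ to $V^*$ and to the Hilbert--Schmidt operators into $H$, respectively, and if for some $c>0$
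\begin{align*}
2\langle A(u)-A(v),u-v\rangle+\|B(u)-B(v)\|^2&\le C\|u-v\|^2,\\
2\langle A(v),v\rangle+\|B(v)\|^2&\le C(1+\|v\|^2)-c\|v\|_V^2 .
\end{align*}
The case $V=H$ covers Lipschitz equations in $H$. It\^o's formula for $\|\cdot\|^2$ holds for It\^o processes in these spaces \cite[Theorem 4.2.5]{PR07}.

\section{Linear growth functionals with Lipschitz noise}\label{sec:lip}

Let $\mcO\subset\R^d$ be a bounded smooth domain, $d\ge1$, and $V=H^1_0(\mcO)$. We study
\begin{equation}\label{eq:A}
dX_t=\dv\phi(\nabla X_t)\,dt+\sum_{k\ge1}g^k(\cdot,X_t)\,d\beta^k_t,\qquad X_0=x_0,
\end{equation}
with zero Dirichlet boundary conditions and independent Brownian motions $\beta^k$. We assume that $g^k\in C^1(\bar\mcO\times\R)$, that $g^k(\cdot,0)=0$ on $\partial\mcO$, and that
\begin{equation}\label{eq:g}
\sum_{k\ge1}\Big(\sup|\partial_rg^k|^2+\sup\frac{|\nabla_xg^k(x,r)|^2}{(1+|r|)^2}\Big)<\infty .
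\end{equation}
Further, $\phi=\nabla\psi$, where $\psi\in C^2(\R^d)$ is convex and non-negative, $\psi(0)=0$, and for some $c>0$
\begin{equation}\label{eq:psi}
c|\xi|-C\le\psi(\xi)\le C(1+|\xi|),\qquad|D\phi(\xi)||\xi|^2\le C(1+\psi(\xi)).
\end{equation}
In \cite{GR17} it is assumed in addition that $d\le6$, $\mcO$ is convex, $\psi$ is radial and $D\phi$ is Lipschitz.

\begin{example}
The hypotheses hold for $\phi=\arctan$ if $d=1$, and for the area integrand $\psi(\xi)=\sqrt{1+|\xi|^2}-1$ in every dimension.
\end{example}

Write $W=(\beta^k)_k$ and $B(v)W_t=\sum_kg^k(\cdot,v)\beta^k_t$. By \eqref{eq:g}, $B$ is Lipschitz on $H$ in the Hilbert--Schmidt norm; $\|B(0)\|$ is finite by Poincar\'e's inequality. As in \cite{GR17}, the drift in \eqref{eq:A} is understood as $-\partial\vp$.

\begin{defn}
A \emph{generalized strong solution} of \eqref{eq:A} is a pair $(X,\eta)$ such that $X\in L^2(\Omega;C([0,T];H))$, $X_0=x_0$, $\eta\in-\partial\vp(X)$ holds $dt\otimes d\PP$-a.e., and for every $\tau>0$ we have $\eta\in\HH_\tau$ and, almost surely,
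\begin{equation}\label{eq:strong}
X_t=X_\tau+\int_\tau^t\eta_r\,dr+\int_\tau^tB(X_r)\,dW_r,\qquad t\in[\tau,T].
\end{equation}
It is a \emph{strong solution} if $\tau=0$ is allowed as well.
\end{defn}

The limit solution of \cite{ESR12} is the limit in $C([0,T];L^2(\Omega;H))$ of variational solutions whose initial data lie in $L^2(\Omega;V)$ and converge to $x_0$. The next result contains \cite[Theorem 5]{GR17}.

\begin{thm}\label{thm:A}
Let $x_0\in L^2(\Omega;H)$ and $K:=1+\E\|x_0\|^2$.
\begin{enumerate}
\item Equation \eqref{eq:A} has a unique generalized strong solution $(X,\eta)$, and
\[
t\,\E\vp(X_t)+\E\int_0^tr\|\eta_r\|^2dr\le CK,\qquad t\in[0,T].
\]
\item If $\E\vp(x_0)<\infty$, then $(X,\eta)$ is the unique strong solution, and
\[
\E\vp(X_t)+\E\int_0^t\|\eta_r\|^2dr\le\E\vp(x_0)+CK,\qquad t\in[0,T].
\]
\item If $\mcO$ is convex, then $X$ coincides with the limit solution.
\end{enumerate}
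\end{thm}

In \cite{GR17} the term $CK$ in (2) is written as a constant. Remark \ref{rem:const} shows that it must depend on $x_0$.

The only approximation we need is the Lipschitz equation
\begin{equation}\label{eq:yosida}
dX^\la_t=\eta^\la_t\,dt+B(X^\la_t)\,dW_t,\qquad\eta^\la:=-\nabla\vp_\la(X^\la),\qquad X^\la_0=x_0,
\end{equation}
with $\la\in(0,1]$. We begin with the one-step estimate.

\begin{lem}\label{lem:key}
Inequality \eqref{eq:key} holds for all $u\in H$, $h>0$ and $\la\in(0,1]$.
\end{lem}

\begin{proof}
By convexity and \eqref{eq:psi}, $\phi$ is bounded and $|D\phi(\xi)|\le C/(1+|\xi|)$. Hence
\begin{equation}\label{eq:taylor}
\psi(\xi+z)\le\psi(\xi)+\phi(\xi)\cdot z+C\frac{|z|^2}{1+|\xi|},\qquad\xi,z\in\R^d.
\end{equation}
Indeed, for $|z|\le(1+|\xi|)/2$ this is Taylor's formula, and for larger $z$ it follows from the boundedness of $\phi$.

Let $v\in C_c^\infty(\mcO)$ and $w:=B(v)W_h$. Each $g^k(\cdot,v)$ lies in $C^1(\bar\mcO)$ and vanishes on $\partial\mcO$. So by \eqref{eq:g}, $w$ is a centered $V$-valued random variable, and $\E|\nabla w|^2\le Ch(1+v^2+|\nabla v|^2)$ a.e.\ in $\mcO$. From \eqref{eq:taylor} and \eqref{eq:psi} we get
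\[
\E\Psi(v+w)\le\Psi(v)+Ch\int_\mcO\big(1+v^2+|\nabla v|\big)dx\le\Psi(v)+Ch\big(1+\|v\|^2+\Psi(v)\big).
\]
Since $B$ is Lipschitz,
\[
\E\|u+B(u)W_h-(v+w)\|^2=\|u-v\|^2+h\|B(u)-B(v)\|^2\le(1+Ch)\|u-v\|^2 .
\]
Put $m:=\Psi(v)+\|u-v\|^2/(2\la)$, so that $\|v\|^2\le2\|u\|^2+4m$. Using $v+w$ as a competitor in the definition of $\vp_\la(u+B(u)W_h)$, we find
\[
\E\vp_\la\big(u+B(u)W_h\big)\le m+Ch\big(1+\|u\|^2+m\big).
\]
The infimum of $m$ over $v$ is $\vp_\la(u)$, because $C_c^\infty(\mcO)$ is dense in $V$ and $\Psi$ is continuous on $V$.
\end{proof}

\begin{lem}\label{lem:energyA}
Let $e_\la(t):=\E\vp_\la(X^\la_t)$. Then, for $0\le s\le t\le T$,
\[
\int_0^Te_\la(r)\,dr\le CK,\qquad e_\la(t)+\E\int_s^t\|\eta^\la_r\|^2dr\le e_\la(s)+CK .
\]
\end{lem}

\begin{proof}
We drop the index $\la$ from $X$, $\eta$ and $e$. Convexity and $\vp_\la(0)=0$ give $(\eta,X)\le-\vp_\la(X)$. By It\^o's formula for $\|X\|^2$ and Gronwall's lemma,
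\begin{equation}\label{eq:L2}
\sup_{t\le T}\E\|X_t\|^2+\int_0^Te(r)\,dr\le CK .
\end{equation}

In the rest of the proof, $O(\cdot)$ may depend on $\la$ and $x_0$, but not on $r$ or $h$. As the coefficients are Lipschitz, $X$, $\eta$ and $B(X)$ are $\frac12$-H\"older continuous in time with respect to the $L^2(\Omega)$ norm, and $e$ is continuous. Write $X_{r+h}=Y+R$, where
\[
Y:=X_r+B(X_r)(W_{r+h}-W_r),\qquad R:=\int_r^{r+h}\eta_q\,dq+\int_r^{r+h}\big(B(X_q)-B(X_r)\big)dW_q .
\]
Then $\|R\|_{L^2(\Omega;H)}=O(h)$. The stochastic integral is orthogonal to $\eta_r$, so
\[
\E(\eta_{r+h},R)=\E(\eta_r,R)+O(h^{3/2})=h\,\E\|\eta_r\|^2+O(h^{3/2}).
\]
By convexity, $\vp_\la(X_{r+h})+(\eta_{r+h},R)\le\vp_\la(Y)$. Take expectations and apply Lemma \ref{lem:key} conditionally on $\mcF_r$:
\[
e(r+h)+h\,\E\|\eta_r\|^2\le e(r)+Ch\big(1+\E\|X_r\|^2+e(r)\big)+O(h^{3/2}).
\]
Now sum over a uniform partition of $[s,t]$, let $h\to0$, and use \eqref{eq:L2}.
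\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
\textbf{Step 1: Uniqueness.} Suppose that $X$ and $Y$ satisfy \eqref{eq:strong} with arbitrary drifts $\eta,\zeta\in\HH_\tau$. It\^o's formula and the inequalities of Burkholder--Davis--Gundy and Gronwall give
\begin{equation}\label{eq:stab}
\E\sup_{t\in[\tau,T]}\|X_t-Y_t\|^2\le C\,\E\|X_\tau-Y_\tau\|^2+C\,\E\int_\tau^T(\eta_r-\zeta_r,X_r-Y_r)^+dr .
\end{equation}
For two generalized strong solutions the last term vanishes by monotonicity. Letting $\tau\to0$, we see that $X$ is unique and is a Lipschitz function of $x_0$. The drift $\eta$ is determined by $X$ through \eqref{eq:strong}.

\textbf{Step 2: Existence.} By \eqref{eq:moreau} we have $X^\la=J_\la X^\la-\la\eta^\la$ and $\eta^\la\in-\partial\vp(J_\la X^\la)$. Thus monotonicity gives
\[
(\eta^\la-\eta^\kappa,X^\la-X^\kappa)\le-(\eta^\la-\eta^\kappa,\la\eta^\la-\kappa\eta^\kappa)\le(\la+\kappa)\|\eta^\la\|\|\eta^\kappa\| .
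\]
If $\E\vp(x_0)<\infty$, then $(\eta^\la)$ is bounded in $\HH_0$ by Lemma \ref{lem:energyA}, and \eqref{eq:stab} shows that $(X^\la)$ is Cauchy in $L^2(\Omega;C([0,T];H))$ as $\la\to0$. Such data are dense in $L^2(\Omega;H)$, as one sees from $J_\kappa x_0\to x_0$. Moreover, by \eqref{eq:stab}, the maps $x_0\mapsto X^\la$ are Lipschitz uniformly in $\la$. Therefore $X^\la$ converges to a limit $X$ for every $x_0$.

Since $\|J_\la X^\la-X\|\le\|X^\la-X\|+\|J_\la X-X\|$, Lemma \ref{lem:energyA} and \eqref{eq:moreau} allow us to apply Lemma \ref{lem:limit} of the appendix to $U^\la=J_\la X^\la$, with $K_0=K_1=CK$. It provides $\eta\in-\partial\vp(X)$ satisfying the estimates in (1) and (2), with $\eta^\la\rightharpoonup\eta$ in every $\HH_\tau$, $\tau>0$, along a sequence. Taking weak limits in \eqref{eq:yosida} gives \eqref{eq:strong}. If $\E\vp(x_0)<\infty$, then $\eta\in\HH_0$ and we may let $\tau\to0$. This proves (1) and (2).

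\textbf{Step 3: The limit solution.} By Step 1 it suffices to show that a variational solution $Y$ with $Y_0=x_0\in L^2(\Omega;V)$ equals the strong solution $X$. Fix a probability density $\rho\in C_c^\infty(\mcO)$, extend functions by zero, and set
\[
S_\delta v(x):=\frac1{1+\delta}\int v\big(x+\delta(x-y)\big)\rho(y)\,dy,\qquad\delta>0 .
\]
As $\mcO$ is convex, $S_\delta v$ is a smooth function with compact support in $\mcO$. The operator $S_\delta$ is bounded from $H$ to $V$, is a contraction of $H$, and converges strongly to the identity on $H$ as $\delta\to0$. Jensen's inequality gives $\Psi\circ S_\delta\le\Psi$ on $V$, and so $\Psi\circ S_\delta\le\vp$ on $H$ by \eqref{eq:hull}. Hence
\[
\langle\dv\phi(\nabla Y),Y-S_\delta X\rangle\le\Psi(S_\delta X)-\Psi(Y)\le\vp(X)-\vp(Y)\le(\eta,Y-X).
\]
It\^o's formula now yields
\begin{align*}
\E\|Y_t-S_\delta X_t\|^2\le{}&\E\|x_0-S_\delta x_0\|^2+\E\int_0^t\|B(Y)-S_\delta B(X)\|^2dr\\
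&+2\,\E\int_0^t\big[(\eta,Y-X)-(S_\delta\eta,Y-S_\delta X)\big]dr .
\end{align*}
As $\delta\to0$ the first and last terms on the right vanish, and Gronwall's lemma gives $Y=X$.
\end{proof}

\begin{rem}\label{rem:const}
The term $CK$ in (2) cannot be replaced by a constant independent of $x_0$. Take $\mcO=(0,1)$, $\phi=\arctan$, the single coefficient $g(x,r)=xr$, and $x_0=Nv$ with $0\ne v\in C_c^\infty(\mcO)$. The process $Y_t=v\,e^{x\beta_t-x^2t/2}$ solves $dY=xY\,d\beta$. Since $(\eta,X-NY)\le\vp(NY)\le\frac\pi2N\|\px Y\|_{L^1}$, It\^o's formula gives $\E\|X_t-NY_t\|^2=O(N)$. Thus $X_t/N\to Y_t$ as $N\to\infty$. We have $\psi(\xi)\ge a|\xi|-C_a$ for every $a<\pi/2$, and total variation is lower semicontinuous. So for $t>0$
\[
\liminf_{N\to\infty}\frac{\E\vp(X_t)}N\ge\frac\pi2\E\|\px Y_t\|_{L^1}=\frac\pi2\E\|v'+v\beta_t\|_{L^1}>\frac\pi2\|v'\|_{L^1}\ge\sup_N\frac{\vp(Nv)}N,
\]
where the equality is a Gaussian change of measure for each fixed $x$.
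\end{rem}

\section{Periodic mean curvature flow with normal noise}\label{sec:normal}

We turn to \eqref{eq:intro2} on $\mcO=(0,1)$, with periodic boundary conditions and $\alpha^2\le2$. Let $V=H^1_{per}$ and
\[
\phi:=\Big(1-\frac{\alpha^2}2\Big)\arctan,\qquad\psi(\xi):=\int_0^\xi\phi,\qquad B(v):=\alpha\sqrt{1+(\px v)^2}.
\]
As in \cite{ESR12,GR17}, the equation is understood in its It\^o form
\begin{equation}\label{eq:B}
dX_t=\frac{\alpha^2}2\px^2X_t\,dt+\px\phi(\px X_t)\,dt+B(X_t)\,d\beta_t,\qquad X_0=x_0 .
\end{equation}
Because $\xi\mapsto\sqrt{1+\xi^2}$ is $1$-Lipschitz,
\begin{equation}\label{eq:Blip}
\|B(u)-B(v)\|^2\le\alpha^2\|\px(u-v)\|^2,\qquad u,v\in V .
\end{equation}
For $u\in H^2_{per}$ and $v\in V$, convexity gives $\Psi(v)\ge\vp(u)-(\px\phi(\px u),v-u)$. So by \eqref{eq:hull},
\begin{equation}\label{eq:sub}
\px\phi(\px u)\in-\partial\vp(u),\qquad u\in H^2_{per}.
\end{equation}

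\begin{defn}\label{def:svi}
A \emph{test pair} $(Z,G)$ consists of $G\in\HH_0$ and a continuous $H$-valued process $Z\in L^2([0,T]\times\Omega;H^2_{per})$ with $dZ=G\,dt+B(Z)\,d\beta$.

An \emph{SVI solution} of \eqref{eq:B} is a pair $(X,\eta)$ with $X\in C([0,T];L^2(\Omega;H))$, $X_0=x_0$ and $\eta\in\HH_\tau$ for all $\tau>0$, such that
\begin{enumerate}
\item $\vp(X)\in L^1([0,T]\times\Omega)$;
\item $\eta\in-\partial\vp(X)$ holds $dt\otimes d\PP$-a.e.;
\item for all test pairs and all $0<\tau\le t\le T$,
\begin{equation}\label{eq:svi}
\E\|X_t-Z_t\|^2\le\E\|X_\tau-Z_\tau\|^2+\E\int_\tau^t\big(2\eta_r-2G_r+\alpha^2\px^2Z_r,\,X_r-Z_r\big)dr .
\end{equation}
\end{enumerate}
\end{defn}

\begin{rem}
This is \cite[Definition 9]{GR17} in the form used in the proofs there; the printed definition has $Z\,dW$ for $B(Z)\,d\beta$ and omits one expectation. Also, for the $BV$ formula printed there to represent the hull $\vp$, its boundary term should carry the factor $\frac\pi2(1-\frac{\alpha^2}2)$, the slope of $\psi$ at infinity.
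\end{rem}

The following is \cite[Theorem 11]{GR17}, with explicit constants.

\begin{thm}\label{thm:B}
For every $x_0\in L^2(\Omega;H)$, equation \eqref{eq:B} has a unique SVI solution $(X,\eta)$, and for $t\in[0,T]$
\[
t\,\E\vp(X_t)+\E\int_0^tr\|\eta_r\|^2dr\le K_0:=\tfrac12\big(\E\|x_0\|^2+\alpha^2T\big).
\]
If $\E\vp(x_0)<\infty$, then
\[
\E\vp(X_t)+\E\int_0^t\|\eta_r\|^2dr\le\E\vp(x_0),
\]
so that $\eta\in\HH_0$, and \eqref{eq:svi} holds also for $\tau=0$. SVI solutions $X,Y$ with initial data $x_0,y_0$ satisfy
\[
\E\|X_t-Y_t\|^2\le\E\|x_0-y_0\|^2\qquad\text{for all }t .
\]
\end{thm}

For $\ve>0$ we smooth the datum with the periodic heat semigroup, setting $x_0^\ve:=e^{\sqrt\ve\,\px^2}x_0$. Then $x_0^\ve\to x_0$ in $L^2(\Omega;H)$, and
\begin{equation}\label{eq:data}
\|x^\ve_0\|\le\|x_0\|,\qquad\|\px x_0^\ve\|^2\le\ve^{-1/2}\|x_0\|^2,\qquad\Psi(x^\ve_0)\le\vp(x_0).
\end{equation}
The last inequality follows from Jensen's inequality and \eqref{eq:hull}. Let
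\[
A^\ve(v):=\Big(\ve+\frac{\alpha^2}2\Big)\px^2v+\px\phi(\px v).
\]
By \eqref{eq:Blip}, the monotonicity of $\phi$ and $\phi(\xi)\xi\ge\psi(\xi)$, we have for $u,v\in V$
\begin{align}
2\langle A^\ve(u)-A^\ve(v),u-v\rangle+\|B(u)-B(v)\|^2&\le-2\ve\|\px(u-v)\|^2,\label{eq:mono}\\
2\langle A^\ve(v),v\rangle+\|B(v)\|^2&\le\alpha^2-2\ve\|\px v\|^2-2\Psi(v).\label{eq:coer}
\end{align}
Hence $dX^\ve=A^\ve(X^\ve)\,dt+B(X^\ve)\,d\beta$, $X^\ve_0=x^\ve_0$, has a unique variational solution. By It\^o's formula and \eqref{eq:coer},
\begin{equation}\label{eq:L2B}
\E\|X^\ve_t\|^2+2\,\E\int_0^t\Psi(X^\ve_r)\,dr\le2K_0 .
\end{equation}
We split the drift as
\[
G^\ve:=A^\ve(X^\ve)=\frac{\alpha^2}2\px^2X^\ve+\eta^\ve+f^\ve,\qquad\eta^\ve:=\px\phi(\px X^\ve),\qquad f^\ve:=\ve\px^2X^\ve .
\]

\begin{lem}\label{lem:H2}
The pair $(X^\ve,G^\ve)$ is a test pair, $X^\ve_t\in L^2(\Omega;V)$ for every $t$, and $f^\ve\to0$ in $\HH_0$ as $\ve\to0$.
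\end{lem}

\begin{proof}
The translate $X^\ve(\cdot+h)$ solves the same equation as $X^\ve$. Apply It\^o's formula and \eqref{eq:mono} to the difference of the two. With $D_hv:=(v(\cdot+h)-v)/h$, this gives
\[
\E\|D_hX^\ve_t\|^2+2\ve\,\E\int_0^t\|D_h\px X^\ve_r\|^2dr\le\E\|D_hx^\ve_0\|^2\le\ve^{-1/2}\,\E\|x_0\|^2 .
\]
By Fatou's lemma for the Fourier coefficients, the same bound holds with $\px$ in place of $D_h$. This gives the asserted regularity, and $\|f^\ve\|_{\HH_0}^2\le\sqrt\ve\,\E\|x_0\|^2$.
\end{proof}

In particular, $\eta^\ve\in-\partial\vp(X^\ve)$ by \eqref{eq:sub}.

\begin{lem}\label{lem:energyB}
For $0\le s\le t\le T$,
\[
\E\Psi(X^\ve_t)+\E\int_s^t\|\eta^\ve_r\|^2dr\le\E\Psi(X^\ve_s).
\]
\end{lem}

\begin{proof}
Let $P_n$ be the projection onto trigonometric polynomials of degree at most $n$, and put $p:=\px X^\ve$. The finite-dimensional It\^o formula and an integration by parts give
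\[
\E\Psi(P_nX^\ve_r)\Big|_{r=s}^{r=t}=\E\int_s^t\!\!\int_0^1\phi'(P_np)\Big[-P_n\px p\cdot P_nG^\ve+\tfrac12\big(P_n\px B(X^\ve)\big)^2\Big]dx\,dr .
\]
Here $0\le\phi'\le1$ and $|\px B(X^\ve)|\le|\alpha||\px p|$, so the inner integral is bounded by $C\|\px p\|^2$. For almost every $(r,\omega)$ we have $P_np\to p$ in $H^1$, hence uniformly. By Lemma \ref{lem:H2} and dominated convergence we may therefore drop $P_n$ everywhere. Since $\eta^\ve=\phi'(p)\px p$, the resulting integrand is at most
\[
\phi'(p)\Big[-\Big(\ve+\frac{\alpha^2}2\Big)(\px p)^2-\eta^\ve\px p+\frac{\alpha^2}2(\px p)^2\Big]\le-(\eta^\ve)^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
\textbf{Step 1: Comparison.} For a test pair $(Z,G)$, \eqref{eq:Blip} gives
\[
\|B(X^\ve)-B(Z)\|^2\le\alpha^2(\px^2Z-\px^2X^\ve,X^\ve-Z).
\]
So It\^o's formula for $\|X^\ve-Z\|^2$ shows that
\begin{equation}\label{eq:approxsvi}
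\text{the pair }(X^\ve,\eta^\ve+f^\ve)\text{ satisfies \eqref{eq:svi}.}
\end{equation}
Now let $Y\in C([0,T];L^2(\Omega;H))$, let $\zeta\in-\partial\vp(Y)$ belong to $\HH_\tau$ for all $\tau>0$, and let $f\in\HH_0$. Suppose that $(Y,\zeta+f)$ satisfies \eqref{eq:svi}, and test with $(X^\ve,G^\ve)$. The terms containing $\alpha^2$ cancel, and $(\zeta-\eta^\ve,Y-X^\ve)\le0$ by monotonicity. Letting $\tau\to0$, we obtain
\begin{equation}\label{eq:comp}
\E\|Y_t-X^\ve_t\|^2\le\E\|Y_0-x^\ve_0\|^2+2\|f-f^\ve\|_{\HH_0}\|Y-X^\ve\|_{\HH_0}.
\end{equation}

\textbf{Step 2: Existence.} By \eqref{eq:approxsvi} we may take $Y=X^\delta$ and $f=f^\delta$ in \eqref{eq:comp}. With \eqref{eq:L2B} and Lemma \ref{lem:H2}, this shows that $X^\ve$ converges in $C([0,T];L^2(\Omega;H))$ to some $X$ with $X_0=x_0$. By \eqref{eq:data}, \eqref{eq:L2B} and Lemma \ref{lem:energyB}, we can apply Lemma \ref{lem:limit} to $U^\ve=X^\ve$, with $e_\ve(t)=\E\Psi(X^\ve_t)$ and $K_1=0$. It gives $\eta$, properties (1) and (2) of Definition \ref{def:svi}, and both energy estimates. Along a sequence we have $X^\ve\to X$ and $\eta^\ve+f^\ve\rightharpoonup\eta$ in every $\HH_\tau$, $\tau>0$. Thus \eqref{eq:approxsvi} passes to the limit and yields \eqref{eq:svi}. If $\eta\in\HH_0$, the case $\tau=0$ follows by continuity.

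\textbf{Step 3: Uniqueness and contraction.} Let $(Y,\zeta)$ be any SVI solution with datum $y_0$. Taking $f=0$ in \eqref{eq:comp} and letting $\ve\to0$ gives $\E\|Y_t-X_t\|^2\le\E\|y_0-x_0\|^2$. This proves uniqueness of $X$ and the contraction estimate.

Finally, $\eta$ is unique because $\partial\vp$ is single-valued. Indeed, $\psi''\le1$ implies $\Psi(u+w)+\Psi(u-w)\le2\Psi(u)+\|\px w\|^2$ for $u,w\in V$. This inequality passes to the hull $\vp$, for all $u\in H$. Hence any $z_1,z_2\in\partial\vp(u)$ satisfy $(z_1-z_2,w)\le\|\px w\|^2$ for all $w\in V$, and scaling $w$ gives $z_1=z_2$.
\end{proof}

\begin{rem}
If $Y$ is a variational solution of \eqref{eq:B}, then It\^o's formula and \eqref{eq:mono} with $\ve=0$ give \eqref{eq:comp} with $f=0$. So $Y=X$, and by contraction the SVI solution is also the limit solution of \cite{ESR12}.
\end{rem}

\appendix

\section{Passage to the limit in an energy inequality}

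The following lemma was used in both sections.

\begin{lem}\label{lem:limit}
Let $U^n\to X$ in $\HH_0$, with $U^n_t\to X_t$ in $L^2(\Omega;H)$ for every $t$, and let $\eta^n\in-\partial\vp(U^n)$ a.e. Suppose that finite functions $e_n(t)\ge\E\vp(U^n_t)$ satisfy $e_n(0)\le\E\vp(X_0)$ and
\[
\int_0^Te_n(r)\,dr\le K_0,\qquad e_n(t)+\E\int_s^t\|\eta^n_r\|^2dr\le e_n(s)+K_1\quad(0\le s\le t\le T).
\]
Then a subsequence of $(\eta^n)$ converges weakly in every $\HH_\tau$, $\tau>0$, to a process $\eta$ with $\eta\in-\partial\vp(X)$ a.e. Moreover, $\E\int_0^T\vp(X_r)\,dr\le K_0$, and for all $t\in[0,T]$
\begin{align*}
t\,\E\vp(X_t)+\E\int_0^tr\|\eta_r\|^2dr&\le K_0+TK_1,\\
\E\vp(X_t)+\E\int_0^t\|\eta_r\|^2dr&\le\E\vp(X_0)+K_1 .
\end{align*}
\end{lem}

\begin{proof}
Integrating the hypothesis over $s\in(0,t)$ gives
\[
t\,e_n(t)+\E\int_0^tr\|\eta^n_r\|^2dr\le K_0+TK_1 .
\]
So a subsequence converges weakly in $L^2(r\,dr\otimes d\PP;H)$ to some $\eta$. The three estimates follow from Fatou's lemma, the lower semicontinuity of $\vp$ and the weak lower semicontinuity of norms.

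To identify $\eta$, put $Y:=J_1(X-\eta)$, so that $Y\in\HH_\tau$ and $X-\eta-Y\in\partial\vp(Y)$. By monotonicity,
\[
(\eta^n+X-\eta-Y,\;U^n-Y)_{\HH_\tau}\le0 .
\]
In the limit we get $\|X-Y\|^2_{\HH_\tau}\le0$. Hence $Y=X$, that is, $-\eta\in\partial\vp(X)$.
\end{proof}

\end{document}
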